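\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\wg}{\widehat{\mathfrak{g}}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vac}{|0\rangle}

\begin{document}

\title{Characters of irreducible modules of level $p-1$ and $(p-1)/2$\\
over affine Lie algebras in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
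\setcounter{section}{-1}

\section*{Abstract}
In characteristic $p$, we compute the characters of the irreducible modules with highest weights $(p-1-j)\La_i+j\La_{i+1}$ over $\widehat{sl}_n$, $n\ge3$. Apart from three small cases, we do the same for the weights $\frac{p-1}{2}\La_0$ and $\frac{p-3}{2}\La_0+\La_1$ over $\widehat{sp}_{2n}$. These modules include the simple affine vertex algebras of level $-1$ and $-1/2$ respectively. The characters are read off from an infinite product. They differ in general from the Weyl--Kac characters, but their string functions are still modular forms.

\section{Introduction}

Consider the untwisted affine Lie algebra attached to a complex simple Lie algebra of rank $\ell$. As in \cite{K90}, let $e_i,f_i,\alpha_i^\vee,\La_i$ $(0\le i\le \ell)$ be its Chevalley generators, simple coroots and fundamental weights, and let $\delta$ be the basic imaginary root. Put
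\[
q=e^{-\delta},\qquad \varphi(q)=\prod_{m\ge1}(1-q^m).
\]
Let $U_\ZZ$ be the integral form of the enveloping algebra \cite{G78}. It contains the divided powers $e_i^{(m)}$ and $f_i^{(m)}$.

Fix a prime $p$ and let $\FF=\FF_p$; nothing changes under extension of this field. For a dominant integral weight $\La$, let $|\La\rangle$ be the highest weight vector of the irreducible complex module with highest weight $\La$. The Weyl module
\[
\Delta(\La)=\FF\otimes U_\ZZ|\La\rangle
\]
has the character given by the Weyl--Kac formula. Its quotient by the radical of the contravariant form is the irreducible $U_\ZZ\otimes\FF$-module $L(\La)$. The basic problem of the modular theory is to find $\ch L(\La)$. By the tensor product theorem (Lemma \ref{steinberg}), it suffices to treat \emph{restricted} weights, that is, those with $0\le\La(\alpha_i^\vee)<p$ for all $i$.

At level one and in the simply laced case, $\Delta(\La_0)$ is irreducible if and only if $p$ does not divide the determinant of the finite Cartan matrix \cite{DKK89}, \cite{CJ01}, \cite{BK02}. The remaining primes are studied in \cite{H06} and, very recently, in \cite{GL26} and \cite{MZ26}. At the critical level there is a character formula of Mathieu \cite{M96}, which was interpreted by means of baby Wakimoto modules in \cite{AW15}. Lai \cite{L13} showed that many Weyl modules of higher level are reducible, even for primes that are not small. The problem of finding the irreducible modules beyond level one is pointed out in \cite[\S3.5]{C10} and \cite{L13}. To our knowledge, no family of restricted weights of unbounded non-critical level has been treated before.

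In Sections 1 and 2 we solve this problem for $n(p-1)$ weights of level $p-1$ over $\widehat{sl}_n$ (Theorem \ref{thA}), and for two weights of level $(p-1)/2$ over $\widehat{sp}_{2n}$ (Theorem \ref{thC}). The first theorem holds for all $n\ge 3$ and all primes, including those dividing $n$. The second holds for all $n$ and all odd primes, with exactly three exceptions. Both answers are expressed through the product
\begin{equation}\label{Phi}
\Phi(x)=\prod_{m\ge1}\frac{(1-x^pq^{p(m-\frac12)})(1-x^{-p}q^{p(m-\frac12)})}{(1-xq^{m-\frac12})(1-x^{-1}q^{m-\frac12})}.
\end{equation}
They are affine counterparts of the truncated symmetric powers for $SL_n$ (see \cite{ZS90}, \cite{MP99}) and of the modules of dimension $(p^n\pm1)/2$ for $Sp_{2n}$ \cite{ZS87}. The problem for an arbitrary restricted weight remains open.

The proofs use the bosonic Fock space of \cite{FF85}, \cite{KW01}, divided by $p$-th powers as in \cite{AW15}. Over $\mathbb{C}$, the charge components of the Fock space are irreducible over $\widehat{gl}_n$ \cite{AP14}, and the characters of level $-1$ are obtained by extracting Fourier coefficients \cite{KW18}. In characteristic $p$ the Sugawara operator determines degrees only modulo $p$, and these components are in fact reducible over the Lie algebra $\widehat{gl}_n$. Instead we construct all quadratic fields from the currents, one degree at a time, by comparing two normal orderings of a quartic monomial. Relations of this kind were used in characteristic zero by Linshaw \cite{Li11}. In type $A$ the construction meets an obstruction exactly in the degrees $p,p^2,\dots$, and we remove it by means of the loop group of a torus.

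In Section 3 we show that the string functions of these modules are modular forms, and we compute their Weyl numerators in type $A$. For $n\ge4$ and $p\nmid n$, we show that Theorem \ref{thA} covers all modules with restricted highest weight over the simple affine vertex algebra of level $-1$. In characteristic $3$, for $n$ prime to $3$, we obtain the characters of the vacuum modules $L(k\La_0)$ over $\widehat{sl}_n$ at all levels $k\ge0$.

From now on $\fg$ is $sl_n(\FF)$, or $sp_{2n}(\FF)$ with $p$ odd, and $\wg=\fg[t,t^{-1}]\oplus\FF K$ is defined by the trace form. A $\wg$-module is called graded if it has a compatible grading by the affine weight lattice. We write $[x^s]$ for the coefficient of $x^s$.

\section{Proof of the character formula in type $A$}

In this section $\fg=sl_n$. Let $P=\ZZ^n$, with orthonormal basis $\ep_1,\dots,\ep_n$. Put $\sigma=\ep_1+\dots+\ep_n$ and $Q=\{\mu\in P\mid(\mu|\sigma)=0\}$. In a character, an element of $P$ stands for its restriction to the Cartan subalgebra. Thus $\La_i=\La_0+\ep_1+\dots+\ep_i$, and $\La_n=\La_0$. For a non-zero integer $N$, let $N_p$ be the largest power of $p$ dividing $N$.

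\begin{theorem}\label{thA}
Let $n\ge3$ and let $p$ be any prime. For $s=(p-1)i+j$ with $0\le i<n$ and $0\le j<p-1$, put
\[
\La^{(s)}=(p-1-j)\La_i+j\La_{i+1}.
\]
Then
\begin{equation}\label{mainA}
\ch L(\La^{(s)})=e^{(p-1)\La_0}\,q^{-s/2}\,\frac{\varphi(q)^2}{\varphi(q^{n_p})}\;[x^s]\prod_{a=1}^n\Phi(xe^{\ep_a}).
\end{equation}
\end{theorem}

We begin with a version of Curtis's theorem, valid in both types. It allows us to work with the Lie algebra $\wg$ in place of $U_\ZZ$.

\begin{lemma}\label{curtis}
If $\La$ is restricted, then $L(\La)=U(\wg)|\La\rangle$, and $L(\La)$ is the simple graded highest weight $\wg$-module with highest weight $\La$.
\end{lemma}

\begin{proof}
For $X\in\wg$ we have $f_i^{(m)}X=\sum_j(\operatorname{ad}f_i)^{(j)}(X)\,f_i^{(m-j)}$, and $(\operatorname{ad}f_i)^{(j)}$ preserves $\wg$. The vector $f_i^{(m)}|\La\rangle$ equals $f_i^m|\La\rangle/m!$ for $m<p$, and is zero for $m\ge p$. Hence $U(\wg)|\La\rangle$ is stable under all $f_i^{(m)}$, so it equals $L(\La)$. A proper graded $\wg$-submodule is orthogonal to $|\La\rangle$. It is therefore orthogonal to $U(\wg)|\La\rangle$, and so it is zero.
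\end{proof}

Next we introduce the Fock space. Let $V$ be the symplectic space with basis $\be^a,\ga^a$ $(1\le a\le n)$, in which the only non-zero products are $\langle\ga^a,\be^a\rangle=-\langle\be^a,\ga^a\rangle=1$. Consider fields $u(z)=\sum_r u_{(r)}z^{-r-1}$, $u\in V$, with
\[
[u_{(r)},v_{(r')}]=\langle u,v\rangle\,\delta_{r+r',-1}.
\]
Write $u_i=u_{(-i-1)}$ for $i\ge0$. These fields act on the truncated polynomial ring
\[
F=\FF[\be^a_i,\ga^a_i]\,\big/\,\big((\be^a_i)^p,(\ga^a_i)^p\big),
\]
where $\ga^a_{(i)}=\partial/\partial\be^a_i$ and $\be^a_{(i)}=-\partial/\partial\ga^a_i$ for $i\ge0$. We put $\vac=1$. The polynomial ring over $\ZZ$ is a vertex algebra, with
\[
Y(u_iv_j\cdots,z)={:}\,\partial^{(i)}u(z)\,\partial^{(j)}v(z)\cdots{:}
\]
where $\partial^{(i)}$ denotes the divided derivative. Since $u_{(r)}^p=0$ on $F$ for all $r$, this structure descends to $F$.

Give $u_i$ the degree $i+\frac12$. Give $\be^a_i$ the weight $\ep_a$ and charge $1$, and give $\ga^a_i$ the weight $-\ep_a$ and charge $-1$. Let $F_s$ be the component of charge $s$, and let $F^+$ and $F^-$ be the components of even and odd charge. Counting monomials gives
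\begin{equation}\label{chF}
\sum_s x^s\ch F_s=\prod_{a=1}^n\Phi(xe^{\ep_a}).
\end{equation}
By Wick's formula, the fields of the vectors $J^{ab}=\be^a_0\ga^b_0$ define an action of $\widehat{gl}_n$ of level $-1$. For odd $p$, the fields of all the vectors $u_0v_0$ define an action of $\widehat{sp}_{2n}$ of level $-1/2$.

There is a symmetric bilinear form on $F$ with $(\vac,\vac)=1$ for which $\be^a_{(r)}$ is adjoint to $\ga^a_{(-r-1)}$. The monomials are pairwise orthogonal and have non-zero norms, because all exponents are less than $p$. So the form is non-degenerate. It is contravariant, since $J^{ab}_{(m)}$ is adjoint to $J^{ba}_{(-m)}$.

For a subspace $M\subset F$ put
\[
A(M)=\{b\in F\mid b_{(r)}M\subset M\ \text{for all }r\in\ZZ\}.
\]
By the Borcherds identity, $A(M)$ is a vertex subalgebra of $F$.

\begin{lemma}\label{quad}
(a) If $M\subset F_s$ and $A(M)$ contains all $\be^a_i\ga^b_j$, then $M=0$ or $M=F_s$.

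(b) If $M\subset F^\pm$ and $A(M)$ contains all $u_iv_j$, then $M=0$ or $M=F^\pm$.
\end{lemma}

\begin{proof}
The modes of $u_0v_j$ are the operators $\sum_{r+r'=N}\binom{-r'-1}{j}{:}u_{(r)}v_{(r')}{:}$. On a given vector only finitely many terms are non-zero. The series $(1+y)^m$, $m\in\ZZ$, are linearly independent over $\FF$, so by varying $j$ we can separate these terms. Hence $M$ is stable under all $\be^a_{(r)}\ga^b_{(r')}$ in case (a), and under all $u_{(r)}v_{(r')}$ in case (b). These operators generate the charge zero part, respectively the even part, of the algebra of modes. It remains to note that $F$ is irreducible over the whole algebra of modes, since a suitable derivative of a non-zero truncated polynomial is a non-zero constant.
\end{proof}

Let $A$ be a vertex subalgebra of $F$ and let $d\ge2$. Call a pair $(u,v)$ of vectors of $V$ \emph{available} if $u_iv_j\in A$ whenever $i+j+1<d$. Denote by $[u,v]$ the class of $u_0v_{d-1}$ in $F/A$, and write $\equiv$ for equality in $F/A$.

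\begin{lemma}\label{wick}
(a) If $(u,v)$ is available and $i+j+1=d$, then
\begin{equation}\label{red}
u_iv_j\equiv(-1)^i\binom{d-1}{i}[u,v].
\end{equation}
In particular, $[v,u]=(-1)^{d-1}[u,v]$.

(b) Let $i+j+k+l+2=d$ and $C=(d-1)!/(i!\,j!\,k!\,l!)$. Then
\begin{equation}\label{four}
\begin{aligned}
(u_iv_j)(u'_kv'_l)\equiv{}&\frac{(-1)^{i+k}C}{j+k+1}\langle v,u'\rangle[u,v']
+\frac{(-1)^{i+l}C}{j+l+1}\langle v,v'\rangle[u,u']\\
&+\frac{(-1)^{j+k}C}{i+k+1}\langle u,u'\rangle[v,v']
+\frac{(-1)^{j+l}C}{i+l+1}\langle u,v'\rangle[v,u'],
\end{aligned}
\end{equation}
provided that $(u,v)$ and $(u',v')$ are available, and so are the pairs that occur on the right with a non-zero factor $\langle\,,\rangle$. The four fractions are integers.
\end{lemma}

\begin{proof}
(a) For $i\ge1$, the subalgebra $A$ contains the $i$-th divided derivative of $u_0v_j$, which is $\sum_{m=0}^i\binom{d-1-m}{i-m}u_mv_{d-1-m}$. The claim follows by induction on $i$, because
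\[
\sum_{m=0}^i(-1)^m\binom{d-1-m}{i-m}\binom{d-1}{m}=\binom{d-1}{i}\sum_{m=0}^i(-1)^m\binom im=0.
\]

(b) The vector $(u_iv_j)_{(-1)}(u'_kv'_l)$ lies in $A$. By Wick's formula it is the sum of the monomial $u_iv_ju'_kv'_l$ and four single contractions. The double contractions are pure poles and do not contribute. The contraction of $v$ with $u'$ is
\[
(-1)^j\binom{j+k}{j}\binom{i+j+k+1}{i}\langle v,u'\rangle\;u_{i+j+k+1}\,v'_l .
\]
By \eqref{red}, its class is the negative of the first term on the right of \eqref{four}. The other three are obtained by symmetry.
\end{proof}

The left side of \eqref{four} is an ordinary monomial. Each way of splitting it into two pairs gives a different right side, and hence a relation. Put $D_a=[\be^a,\ga^a]$.

\begin{lemma}\label{lazard}
Let $n\ge3$, and suppose that all pairs $(\be^a,\ga^b)$ are available. Then $D_1=\dots=D_n$. If $d$ is not a power of $p$, then these classes are zero.
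\end{lemma}

\begin{proof}
Let $0<m<d$, $i=d-m-1$ and $j=m-1$. For any $a$ and $b$, formula \eqref{four} gives
\begin{equation}\label{split}
(\be^a_i\ga^b_j)(\be^b_0\ga^a_0)\equiv(-1)^i\Big(\binom{d-1}{m}D_a+\binom{d-1}{m-1}D_b\Big).
\end{equation}
If $a\ne b$, the same monomial can be written as $(\be^a_i\ga^a_0)(\be^b_0\ga^b_j)$, and this is $\equiv0$. Taking $m=1$, we get $D_b=-(d-1)D_a$ for all $a\ne b$. As $n\ge3$, all $D_b$ are equal. Now \eqref{split} gives $\binom dmD_a=0$ for $0<m<d$. These binomial coefficients are all divisible by $p$ only if $d$ is a power of $p$.
\end{proof}

To handle the powers of $p$ we let loops in the diagonal torus act on $F$. Let $\mu\in P$. The substitution
\[
\be^a(t)\mapsto(1-yt)^{\mu_a}\be^a(t),\qquad \ga^a(t)\mapsto(1-yt)^{-\mu_a}\ga^a(t)
\]
makes sense modulo any power of $y$. It preserves the commutation relations, the relations $(\be^a_{(r)})^p=(\ga^a_{(r)})^p=0$, and the span of the modes $u_{(r)}$ with $r\ge0$. The module $F$ is defined by these relations together with $u_{(r)}\vac=0$ for $r\ge0$. Hence there is a unique series of operators $E^+_\mu(y)$ which fixes $\vac$ and implements the substitution. Let $E^-_\mu(x)$ be the adjoint of $E^+_\mu(x)$. Then
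\begin{equation}\label{exch}
\begin{aligned}
E^+_\mu(y)\,\be^a(t)&=(1-yt)^{\mu_a}\be^a(t)\,E^+_\mu(y),\\
E^-_\mu(x)\,\be^a(t)&=(1-x/t)^{\mu_a}\be^a(t)\,E^-_\mu(x),
\end{aligned}
\end{equation}
and the same holds for $\ga^a(t)$ with the opposite exponents. By uniqueness, operators of the same sign commute, and $E^\pm_{\mu+\nu}=E^\pm_\mu E^\pm_\nu$. The constant term of $E^\pm_\mu$ is $1$. Its $m$-th coefficient preserves weights and changes the degree by $\mp m$.

Write $E^\pm=E^\pm_{\ep_1}$, and put $\omega(x)=\sum_d\omega_dx^d=E^-(x)\vac$.

\begin{lemma}\label{torus}
(a) We have $\omega(x)=\sum_{m<p}\frac{1}{m!}\big(-\be^1_0\sum_{j\ge0}\ga^1_jx^{j+1}\big)^m$.

(b) We have $E^+_\mu(y)E^-_\nu(x)=(1-xy)^{-(p-1)(\mu|\nu)}E^-_\nu(x)E^+_\mu(y)$.

(c) If $M$ is spanned by weight vectors and is stable under the coefficients of $E^+$ and $E^-$, then $\omega_d\in A(M)$ for all $d$.
\end{lemma}

\begin{proof}
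We drop the superscript $1$. Put $\be_-(z)=\sum_i\be_iz^i$ and $\ga_-(x)=\sum_j\ga_jx^j$. We first show that
\begin{equation}\label{gauss}
E^-(x)E^-(z)^{-1}\vac=G,\qquad\text{where }G=\sum_{m<p}\frac{\big((z-x)\be_-(z)\ga_-(x)\big)^m}{m!}.
\end{equation}
Let $g=(t-x)/(t-z)$, expanded in $t^{-1}$. By \eqref{exch}, the left side is the unique vector with constant term $1$ that is killed by the operators $\operatorname{Res}_t t^jg\,\be(t)$ and $\operatorname{Res}_t t^jg^{-1}\ga(t)$, $j\ge0$, and by the annihilation modes of the other fields. Write
\[
t^jg=R(t)+\frac{(z-x)z^j}{t-z}.
\]
Here $R$ is a polynomial in $t$, and $R(x)=z^j$. Since $\be_-(z)^p=\ga_-(x)^p=0$, the vector $G$ is differentiated like an exponential. Hence $\operatorname{Res}_tR(t)\be(t)$ multiplies $G$ by $-z^j(z-x)\be_-(z)$. The second summand multiplies $G$ by the opposite factor. The computation for $\ga$ is the same, so \eqref{gauss} holds. Setting $z=0$ gives (a).

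(b) By \eqref{exch}, the group commutator of $E^+_\mu(y)$ and $E^-_\nu(x)$ commutes with all modes, so it is a scalar. This scalar is bimultiplicative in $\mu,\nu$, and equals $(E^-_\mu(y)\vac,E^-_\nu(x)\vac)$. For $\mu=\ep_a$ and $\nu=\ep_b$ with $a\ne b$, it is $1$. For $a=b$, part (a) shows that it is
\[
\sum_{m<p}\Big(\frac{-xy}{1-xy}\Big)^m=\Big(1+\frac{xy}{1-xy}\Big)^{p-1}=(1-xy)^{1-p}.
\]

(c) Let $h$ act on a vector of weight $\mu$ by the integer $\mu_1$. It is enough to prove that
\begin{equation}\label{vop}
Y(\omega(x),z)=E^-(z+x)E^-(z)^{-1}\cdot(1+x/z)^{-h}E^+(z^{-1})E^+\big((z+x)^{-1}\big)^{-1},
\end{equation}
where everything is expanded in powers of $x$. Denote the right side by $\Gamma=\Gamma_-\cdot\Gamma_+$. Its coefficients in $x$ are fields.

By \eqref{exch}, the products $\Gamma\be(t)$ and $\be(t)\Gamma$ are obtained by multiplying $\Gamma_-\be(t)\Gamma_+$ by the two expansions of $(t-z)/(t-z-x)$. For $\ga(t)$ the factor is the reciprocal. Thus every coefficient of $\Gamma$ in $x$ is local with respect to the generating fields. By (a) and \eqref{gauss}, the two sides of \eqref{vop} agree on $\vac$.

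Let $\Psi(z)$ be a coefficient of their difference, and suppose that $\Psi(z)b=0$. By locality, $(z-t)^N\Psi(z)u(t)b=0$ for large $N$. Since $\Psi(z)u(t)b$ lies in $F((z))((t))$, it is zero. So the kernel of $\Psi(z)$ contains $\vac$ and is stable under all modes, and therefore $\Psi=0$.
\end{proof}

\begin{proposition}\label{irr}
Let $n\ge3$. Let $M\subset F_s$ be a non-zero subspace that is spanned by weight vectors and is stable under $\widehat{sl}_n$ and under the coefficients of $E^+$ and $E^-$. Then $M=F_s$.
\end{proposition}

\begin{proof}
Put $A=A(M)$. By Lemma \ref{quad}, it suffices to show that $A$ contains all $\be^a_i\ga^b_j$. We use induction on $d=i+j+1$. The case $d=1$ holds because $A$ contains the currents of $sl_n$ and the vector $\omega_1=-J^{11}$.

Let $d\ge2$. For $a\ne b$ we have $J^{ab}_{(0)}(\be^b_0\ga^b_{d-1})=\be^a_0\ga^b_{d-1}$. In view of \eqref{red} and Lemma \ref{lazard}, it only remains to prove that $D_1=0$ when $d$ is a power of $p$.

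We again drop the superscript $1$. Let $A'\subset A$ be the vertex subalgebra generated by the vectors $\be_i\ga_j$ of degree less than $d$. A monomial in the $\be_i,\ga_j$ of charge $0$ and degree $d$ with at least four factors is a product $b_1\cdots b_m$ of such generators. It differs from the vector $(b_1)_{(-1)}\cdots(b_{m-1})_{(-1)}b_m\in A'$ by monomials with fewer factors. By induction on the number of factors, and by \eqref{red} applied to $A'$, we obtain
\begin{equation}\label{cD}
\omega_d\in c\,\be_0\ga_{d-1}+A'\qquad\text{for some }c\in\FF .
\end{equation}

Let $J=J^{11}$, and let $b$ be one of the generators of $A'$. In the commutator formula
\[
[J_{(d)},b_{(r)}]=\sum_{m\ge0}\binom dm\,(J_{(m)}b)_{(d+r-m)}
\]
every term vanishes. Indeed, $J_{(0)}b=0$, the coefficient $\binom dm$ is zero in $\FF$ for $0<m<d$, and $J_{(d)}b=0$ because $b$ has degree less than $d$. Hence $J_{(d)}A'=0$.

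On the other hand, $J_{(d)}\omega_d$ has degree $0$. So only the quadratic term $-\be_0\ga_{d-1}$ of $\omega_d$ contributes to it, and $J_{(d)}\omega_d=\vac$. Therefore $c\ne0$ in \eqref{cD}. Since $\omega_d\in A$ by Lemma \ref{torus}(c), we get $D_1=0$.
\end{proof}

It remains to remove the contribution of the center of $GL_n$. For a sublattice $P'\subset P$, let $\cH(P')$ be the graded commutative $\FF$-algebra generated by the coefficients of series $h_\mu(x)=1+\sum_{m\geq 1} h_{\mu,m}x^m$, $\mu\in P'$, subject to $h_{\mu+\nu}=h_\mu h_\nu$. Any basis of $P'$ gives free generators, so the graded dimension is $\varphi(q)^{-\operatorname{rk}P'}$. We have two actions $\xi\mapsto\xi^\pm$ on $F$, given by $h_\mu\mapsto E^\pm_\mu$.

Put $(\xi,\eta)=(\xi^-\vac,\eta^-\vac)$. By Lemma \ref{torus}(b),
\begin{equation}\label{pair}
\Big(\prod_ih_{\mu_i}(y_i),\prod_jh_{\nu_j}(x_j)\Big)=\prod_{i,j}(1-x_jy_i)^{-(p-1)(\mu_i|\nu_j)}.
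\end{equation}
Let $F_s^{P'}$ be the space of vectors in $F_s$ fixed by all $E^+_\mu(y)$, $\mu\in P'$. Lemma \ref{torus}(b) also gives
\begin{equation}\label{contract}
\xi^+\eta^-b=(\xi,\eta)\,b\qquad\text{for }b\in F_s^{P'},\ \xi\in\cH(P'),\ \deg\xi\ge\deg\eta .
\end{equation}
Part (a) of the next lemma is a calculation familiar from level one, cf.\ \cite{BK02}, \cite{H06}. Part (b) is a form of the Stone--von Neumann theorem.

\begin{lemma}\label{heis}
(a) Suppose that the scalar product between two sublattices $P',P''$ of rank $r$ has non-zero elementary divisors $N^1,\dots,N^r$. Then the graded rank of the pairing between $\cH(P')$ and $\cH(P'')$ is $\prod_i\varphi(q^{(N^i)_p})^{-1}$.

(b) If this pairing is non-degenerate, then $\eta\otimes b\mapsto\eta^-b$ is an isomorphism $\cH(P'')\otimes F_s^{P'}\to F_s$.
\end{lemma}

\begin{proof}
(a) Choose bases of $P'$ and $P''$ in which the scalar product is diagonal. Then \eqref{pair} is a tensor product of pairings of rank one lattices, so we may assume that $r=1$. Put $N=(p-1)N^1$. Identify both algebras with the ring of symmetric functions, with $h(x)=\sum h_mx^m$ the series of complete symmetric functions. Then \eqref{pair} is the Hall scalar product, which is unimodular, composed with the endomorphism $h(x)\mapsto h(x)^N$. This endomorphism is invertible if $p\nmid N$. In general its image is $\FF[h_1^{N_p},h_2^{N_p},\dots]$, which has graded dimension $\varphi(q^{N_p})^{-1}$.

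(b) Choose dual homogeneous bases $\xi_k$ and $\eta_k$. Given a relation $\sum\eta_k^-b_k=0$, apply $\xi_k^+$, where $\eta_k$ has the largest degree among the terms with $b_k\ne0$. By \eqref{contract} we get $b_k=0$, a contradiction. This proves injectivity.

For $0\neq b\in F_s$, let $m$ be the largest degree of an element $\xi\in\cH(P')$ with $\xi^+b\ne0$. Then $\xi_k^+b\in F_s^{P'}$ whenever $\deg\xi_k=m$. By \eqref{contract}, the vector $b-\sum_{\deg\xi_k=m}\eta_k^-\xi_k^+b$ is killed by all $\xi^+$ of degree at least $m$. Surjectivity follows by induction on $m$.
\end{proof}

We can now complete the proof of Theorem \ref{thA}. For $s=(p-1)i+j$ put
\[
|s\rangle=(\be^1_0\cdots\be^i_0)^{p-1}(\be^{i+1}_0)^j\in F_s .
\]
This vector has degree $s/2$, the smallest degree in $F_s$. Hence it is killed by $t\fg[t]$ and fixed by all $E^+_\mu$. It is also killed by $J^{ab}_{(0)}$ for $a<b$, since $(\be^a_0)^p=0$. So $X=U(\wg)|s\rangle$ is a highest weight module with highest weight $\La^{(s)}$ modulo $p$. By Lemma \ref{curtis}, $L(\La^{(s)})$ is the quotient of $X$ by the radical of the form restricted to $X$.

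The modes of the fields $J^{ab}(t)=\be^a(t)\ga^b(t)$, $a\ne b$, generate $\wg$. By \eqref{exch}, conjugation by $E^+_\mu(y)$ multiplies $J^{ab}(t)$ by $(1-yt)^{\mu_a-\mu_b}$, and conjugation by $E^-_\mu(x)$ multiplies it by $(1-x/t)^{\mu_a-\mu_b}$. It follows that $X$ is stable under the coefficients of $E^+$, and that $X\subset F_s^{\ZZ\sigma}$. Together with Lemma \ref{torus}(b), it also follows that $\cH(\ZZ\ep_1)^-X$ satisfies the hypotheses of Proposition \ref{irr}. Hence
\[
\cH(\ZZ\ep_1)^-X=F_s .
\]
Since $(\sigma|\ep_1)=1$, Lemma \ref{heis} gives $F_s=\cH(\ZZ\ep_1)\otimes F_s^{\ZZ\sigma}$. Therefore $X=F_s^{\ZZ\sigma}$.

Put $\Omega=F_s^P$. Applying Lemma \ref{heis} with $P'=P''=P=\ZZ\ep_1\oplus Q$, we get
\[
F_s=\cH(P)\otimes\Omega=\cH(\ZZ\ep_1)\otimes\cH(Q)\otimes\Omega,\qquad \ch\Omega=\varphi(q)^n\ch F_s .
\]
As $(\sigma|Q)=0$, the space $\cH(Q)\otimes\Omega$ lies in $F_s^{\ZZ\sigma}$. Comparing the two decompositions of $F_s$, we conclude that $X=\cH(Q)\otimes\Omega$.

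By \eqref{contract}, we have $(\xi^-b,\eta^-b')=(\xi,\eta)(b,b')$ for $b,b'\in\Omega$. In particular, the form is non-degenerate on $\Omega$. The scalar product on $Q$ has elementary divisors $1,\dots,1,n$. By Lemma \ref{heis}(a), the graded rank of the form on $X$ is therefore
\[
\frac{\ch\Omega}{\varphi(q)^{n-2}\,\varphi(q^{n_p})}=\frac{\varphi(q)^2}{\varphi(q^{n_p})}\ch F_s .
\]
Substituting \eqref{chF} and normalizing the highest weight, we obtain \eqref{mainA}. \qed

\begin{remark}
The operators $E^\pm$ cannot be omitted from Proposition \ref{irr}. The operator $\sum_aJ^{aa}_{(-p)}$ commutes with the Lie algebra $\widehat{gl}_n$, and its image in $F_0$ is a non-zero proper submodule.
\end{remark}

\begin{example}
Let $n=4$ and let $p$ be odd. By \eqref{mainA}, the components of $L((p-1)\La_0)$ of degree $0,1,2$ have dimensions $1,15,115$. For the Weyl module they are $1,15,135$. The condition $n\ge3$ is needed: for $n=2$ and odd $p$, formula \eqref{mainA} would give dimension $12$ in degree $2$, while the Weyl module has dimension $9$.
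\end{example}

\section{Proof of the character formula in type $C$}

In this section $p$ is odd and $\fg=sp_{2n}=sp(V)$, $n\ge1$. The weights of $V$ are $\pm\ep_a$, and $\La_1=\La_0+\ep_1$.

\begin{theorem}\label{thC}
Let $k=(p-1)/2$, and suppose that $(n,p)$ is different from $(1,3)$, $(1,5)$ and $(2,3)$. Then
\begin{equation}\label{mainC}
\ch L(k\La_0)\pm q^{1/2}\ch L((k-1)\La_0+\La_1)=e^{k\La_0}\prod_{a=1}^n\Phi(\pm e^{\ep_a}).
\end{equation}
In the three excluded cases this formula is false.
\end{theorem}

In $\FF$ we have $k=-1/2$. The vectors $\vac\in F^+$ and $\be^1_0\in F^-$ are highest weight vectors with the two weights in \eqref{mainC}. By Lemma \ref{curtis} and \eqref{chF}, it suffices to prove that $F^+$ and $F^-$ are irreducible over $\wg$. By Lemma \ref{quad}(b), this is a consequence of the following lemma.

\begin{lemma}
Suppose that $(n,p)$ is not one of the three excluded pairs. If a vertex subalgebra $A\subset F$ contains all $u_0v_0$, then it contains all $u_iv_j$.
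\end{lemma}

\begin{proof}
We use induction on $d=i+j+1\ge2$, so we may assume that all pairs are available. By \eqref{red}, we must show that the bilinear map $[u,v]$ is zero. This map is symmetric for odd $d$ and alternating for even $d$. Its kernel in $S^2V$, respectively $\bigwedge^2V$, is a $\fg$-submodule.

The module $S^2V\cong\fg$ is simple. The module $\bigwedge^2V$ is generated by the vectors $\be^a\wedge\ga^a$: for $u=\be^b$ or $\ga^b$ with $b\ne a$, the zero modes of $\be^a_0u_0$ and $\ga^a_0u_0$ send $\be^a\wedge\ga^a$ to $\pm\be^a\wedge u$ and $\pm\ga^a\wedge u$. So it suffices to prove that $[\be^1,\be^1]=0$ for odd $d$, and that all $D_a=0$ for even $d$. In each of the four cases below we apply \eqref{four} to different splittings of one monomial.

\emph{Case 1: $d$ odd, $n\ge2$.} We have
\[
(\be^1_0\ga^2_{d-2})(\be^2_0\be^1_0)\equiv[\be^1,\be^1],\qquad(\be^1_0\be^1_0)(\ga^2_{d-2}\be^2_0)\equiv0 .
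\]

\emph{Case 2: $d$ odd, $n=1$.} Let $i+j=d-2$ and $C=(d-1)!/(i!\,j!)$. Then
\[
(\be_i\ga_j)(\be_0\be_0)\equiv\frac{2(-1)^iC}{j+1}[\be,\be],\qquad
(\be_0\ga_j)(\be_i\be_0)\equiv\Big(\frac{(-1)^iC}{d-1}+\frac{C}{j+1}\Big)[\be,\be].
\]
The choices $i=d-2$ and $i=1$ show that $[\be,\be]$ is killed by $3d-4$ and by $2d-1$. Hence it is killed by $3(2d-1)-2(3d-4)=5$. Since $p\ne5$, it is zero.

\emph{Case 3: $d$ even, $n\ge3$.} Here $d$ is not a power of $p$, so Lemma \ref{lazard} applies.

\emph{Case 4: $d$ even, $p\ge5$.} Fix $a$ and drop it from the notation. Let $0<m<d$, $i=d-m-1$ and $j=m-1$. By \eqref{split} and \eqref{four},
\[
(\be_i\ga_j)(\be_0\ga_0)\equiv(-1)^i\binom dmD,\qquad
(\be_i\ga_0)(\be_0\ga_j)\equiv(-1)^i\,d\binom{d-2}{m-1}D .
\]
If $p\mid d$, this gives $\binom dmD=0$ for all $0<m<d$. Since $d$ is not a power of $p$, we get $D=0$. If $p\nmid d$, we compare
\[
(\be_{d-2}\ga_0)(\be_0\ga_0)\equiv d\,D,\qquad(\be_{d-2}\be_0)(\ga_0\ga_0)\equiv-2d\,D .
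\]
This gives $3d\,D=0$, so again $D=0$.
\end{proof}

It remains to consider the excluded pairs $(1,3)$, $(1,5)$, $(2,3)$. Counting monomials shows that the component of $F^+$ of degree $k+1$ has dimension $5$, $18$, $35$ respectively. By the Weyl--Kac formula, the same component of $\Delta(k\La_0)$ has dimension $4$, $15$, $30$. Hence \eqref{mainC} fails in these cases, and Theorem \ref{thC} is proved. \qed

\begin{remark}
The symmetry of the Dynkin diagram of $\widehat{sp}_{2n}$ gives also the characters of $L(k\La_n)$ and $L(\La_{n-1}+(k-1)\La_n)$. The top components of these two modules are the $Sp_{2n}$-modules of \cite{ZS87}.
\end{remark}

\begin{example}
For $\widehat{sl}_2$ and $p=7$, the graded dimension of $L(3\La_0)$ is
\[
1+3q+9q^2+22q^3+42q^4+81q^5+148q^6+\cdots .
\]
That of $\Delta(3\La_0)$ has the same first six terms, followed by $151q^6$.
\end{example}

\section{String functions, numerators and vacuum modules}

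Write $\Phi(x)=\sum_jc_j(q)x^j$. The series $c_0$ is Andrews's generating function for generalized Frobenius partitions with at most $p-1$ repetitions of an entry in each row \cite{A84}. Let $\zeta=e^{2\pi i/p}$. Following his argument, we factor $(1-y^p)/(1-y)=\prod_{r=1}^{p-1}(1-\zeta^{\pm r}y)$ and apply the Jacobi triple product identity $p-1$ times. This gives
\begin{equation}\label{cj}
c_j(q)=\frac{(-1)^j}{\varphi(q)^{p-1}}\sum_{m_1+\dots+m_{p-1}=j}\zeta^{\sum_r rm_r}\,q^{\frac12\sum_r m_r^2}.
\end{equation}
The sum is a theta series of a coset of a lattice of rank $p-2$, twisted by a character of finite order. So, up to a rational power of $q$, each $c_j$ is a weakly holomorphic modular form of weight $-1/2$ for a congruence subgroup. Theorems \ref{thA} and \ref{thC} now give the following.

\begin{corollary}
For $\mu\in P$ with $(\mu|\sigma)=s$, the $\widehat{sl}_n$-module $L(\La^{(s)})$ of Theorem \ref{thA} satisfies
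\[
\sum_m\dim L(\La^{(s)})_{(p-1)\La_0+\mu-m\delta}\;q^m=q^{-s/2}\frac{\varphi(q)^2}{\varphi(q^{n_p})}\prod_{a=1}^nc_{\mu_a}(q).
\]
For the $\widehat{sp}_{2n}$-modules of Theorem \ref{thC}, the corresponding series is $\prod_ac_{\mu_a}(q)$ if $(\mu|\sigma)$ is even, and $q^{-1/2}\prod_ac_{\mu_a}(q)$ if it is odd. In both types the string functions are, up to rational powers of $q$, weakly holomorphic modular forms of weight $-\ell/2$.
\end{corollary}

Next we put \eqref{mainA} in the shape of the Weyl--Kac formula. Let $\widehat R$ and $\widehat\rho$ be the Weyl denominator and the Weyl vector of $\widehat{sl}_n$, and let $t_\alpha$, $\alpha\in Q$, be the translations in the affine Weyl group. For $m\in\ZZ$, put $\varpi_m=\ep_1$ if $m\ge0$, and $\varpi_m=-\ep_n$ if $m<0$. Define
\[
N_m=\sum_{w\in S_n}\operatorname{sgn}(w)\,w\sum_{\alpha\in Q,\ (\alpha|\varpi_m)\ge0}t_\alpha\big(e^{-\La_0+|m|\varpi_m+\widehat\rho}\big).
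\]
By \cite[Theorem 1.1 and (1.5)]{KW18}, for $n\ge3$ one has
\[
\widehat R\,\varphi(q)\,e^{-\La_0}\,[x^m]\prod_{a=1}^n\prod_{j\ge1}\frac{1}{(1-xe^{\ep_a}q^{j-\frac12})(1-x^{-1}e^{-\ep_a}q^{j-\frac12})}=q^{|m|/2}N_m .
\]
The numerator of $\Phi(x)$ in \eqref{Phi} equals $\varphi(q^p)^{-1}\sum_j(-1)^jx^{pj}q^{pj^2/2}$. Multiplying out in \eqref{mainA}, we obtain the following.

\begin{corollary}
In the notation of Theorem \ref{thA}, with $m(\nu)=s-p(\nu|\sigma)$,
\[
\widehat R\,\ch L(\La^{(s)})=\frac{\varphi(q)}{\varphi(q^{n_p})\,\varphi(q^p)^n}\sum_{\nu\in P}(-1)^{(\nu|\sigma)}e^{p(\La_0+\nu)}\,q^{\frac12(p(\nu|\nu)+|m(\nu)|-s)}\,N_{m(\nu)}.
\]
\end{corollary}

The next statement shows that the list of weights in Theorem \ref{thA} is complete in a natural sense.

\begin{proposition}
Let $n\ge4$ and $p\nmid n$, and let $\La$ be restricted. Then $L(\La)$ is a module over the simple affine vertex algebra $L((p-1)\La_0)$ of $sl_n$ if and only if $\La$ is one of the $\La^{(s)}$, modulo $\delta$.
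\end{proposition}

\begin{proof}
For $p\nmid n$, the form on the module $X$ of Section 1 is non-degenerate. So the simple vertex algebra is the subalgebra of $F$ generated by the currents of $sl_n$, and it acts on every $L(\La^{(s)})\subset F_s$.

Conversely, in this subalgebra we have $J^{ab}_{(-1)}J^{cd}=J^{ad}_{(-1)}J^{cb}$ for distinct $a,b,c,d$, and the two factors on each side commute. For $1\le i<j-1\le n-2$, take $(a,b,c,d)=(i+1,i,j+1,j)$ and apply the mode of degree $0$ of this relation to $|\La\rangle$. This gives $f_if_j|\La\rangle=0$. For $2\le j\le n-2$, take $(a,b,c,d)=(1,n,j+1,j)$ and the mode that raises the degree by $1$. This gives $f_0f_j|\La\rangle=0$.

Applying $e_ie_j$, we see that $\La(\alpha_i^\vee)\La(\alpha_j^\vee)=0$ for any two distinct non-adjacent nodes $i,j$. Since $n\ge4$, the weight $\La$ is supported on two adjacent nodes. Its level is at most $2p-2$ and is congruent to $-1$ modulo $p$, so it equals $p-1$.
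\end{proof}

Finally, we recall Steinberg's tensor product theorem, with a short proof.

\begin{lemma}\label{steinberg}
If $\La$ is restricted and $\La'$ is dominant, then $\ch L(\La+p\La')=\ch L(\La)\cdot(\ch L(\La'))^{[p]}$, where $(e^\mu)^{[p]}=e^{p\mu}$.
\end{lemma}

\begin{proof}
The $p$-th powers $b^p$ form a submodule $L(\La')^{[p]}$ of $S^pL(\La')$, on which $\wg$ acts trivially. The operator $f_i^{(m)}$ sends $b^p$ to $(f_i^{(m/p)}b)^p$ if $p\mid m$, and to $0$ otherwise. The same holds for $e_i^{(m)}$. The module $L(\La)\otimes L(\La')^{[p]}$ has a non-degenerate contravariant form, so it suffices to show that its highest weight vector generates it.

By Lemma \ref{curtis}, a submodule containing $|\La\rangle\otimes b^p$ contains $L(\La)\otimes b^p$. Since $\La$ is restricted, it also contains
\[
f_i^{(pm)}(|\La\rangle\otimes b^p)=|\La\rangle\otimes(f_i^{(m)}b)^p .
\]
The claim follows by induction, starting from $b=|\La'\rangle$.
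\end{proof}

\begin{corollary}
Let $p=3$, and let $n\ge4$ be prime to $3$. If $k=\sum_jk_j3^j$ with $k_j\in\{0,1,2\}$, then over $\widehat{sl}_n$
\[
\ch L(k\La_0)=\prod_j\big(\ch L(k_j\La_0)\big)^{[3^j]}.
\]
Here $\ch L(0)=1$, the character $\ch L(\La_0)$ is the Weyl--Kac character by \cite{DKK89}, \cite{BK02}, and $\ch L(2\La_0)$ is given by \eqref{mainA} with $s=0$.
\end{corollary}

\end{document}
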